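\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ints}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mcb}{\mathcal{B}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title[Isometric tensor networks for Chern insulators]{Isometric tensor
networks for Chern insulators and other free states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A matrix product state can always be put in isometric form, and hence
prepared by a sequential circuit. In two dimensions the isometric
condition is a real restriction, and recent no-go theorems suggest that
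it excludes chiral states. We show that every Chern insulator phase
nevertheless contains an exact, site-dependent isometric tensor network
state of bounded bond dimension. We also show that polynomial bond
dimension suffices to make any Gaussian or stabilizer PEPS isometric on
a slightly larger square, and that it is sometimes necessary.
\end{abstract}

\section{Introduction}

Let $\Lambda\subset\ints^2$ be a rectangle. Attach a finite dimensional
Hilbert space to each site (the \emph{physical space}) and to each edge
(the \emph{bond}). Give each site a tensor with one physical index and
one index for each adjacent edge. Contracting the bonds produces a
\emph{projected entangled pair state}, or PEPS. The largest dimension
$\chi$ of a bond is its \emph{bond dimension}. Now fix a site, the
\emph{center}, and direct every edge away from it. The PEPS is an
\emph{isometric tensor network state}, or isoTNS \cite{ZP}, if every
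tensor is an isometry
\begin{equation}\label{iso}
\text{incoming bonds}\ \longrightarrow\
\text{outgoing bonds}\otimes\text{physical space}.
\end{equation}
(Our arrows point the opposite way to those of \cite{ZP}.)

Condition \eqref{iso} matters for two reasons. It makes the network much
cheaper to use numerically, and it says that the state is prepared by a
\emph{sequential circuit} of linear depth, namely by applying the
isometries in order of their distance from the center. When $\Lambda$ is
a single row, the condition costs nothing: this is the canonical form of
a matrix product state.

What it costs in two dimensions is an open question; see \cite{ZP, Wu}.
Soejima et al.\ \cite{Soe} showed that all string-net phases contain
isoTNS of bounded bond dimension, and pointed out that this leaves the
chiral phases undecided. Chen, Hermele and Stephen \cite{CHS} generated
chiral states sequentially by adiabatic evolution, which does not
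consist of strictly local gates. Translation invariant Gaussian PEPS can
be chiral, but only with algebraically decaying correlations
\cite{DR, WTSC}. Efficient approximations of chiral states by
unconstrained PEPS are given in \cite{CT}.

Recently Fan, Wu, Bao and Dai took up the question of whether a
sequential circuit of strictly local gates can prepare a chiral state.
They obtained two negative answers, which we quote for comparison only.

\begin{theorem}[Fan--Wu--Bao--Dai \cite{FWBD}]\label{nogo}
A translation invariant Gaussian sequential circuit cannot prepare a
chiral state in the thermodynamic limit. A sequential circuit of
$2$-local gates, started from a matrix product state, cannot generate
gapless conformal edges on an $L_x\times L_y$ cylinder with $L_y<L_x/6$.
\end{theorem}

We will show that in the plane, with tensors that depend on the site,
the answer is positive. To say this precisely we need some definitions.

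Let $\hh=\ell^2(\ints^2;\C^N)$. For a projection $P$ on $\hh$, let
$\omega_P$ be the pure fermionic state in which the modes in the range
of $P$ are filled and those in its kernel are empty. We call $P$ a
\emph{band projection} if it commutes with translations and its kernel
function $P(x,y)$ decays exponentially in $|x-y|$. The ground state of
any gapped, translation invariant, finite range hopping Hamiltonian has
this form. The Hall conductance of $\omega_P$ is
\[
\Ind(P)=\operatorname{index}(PuP+1-P),\qquad
u(x)=\frac{x_1+ix_2}{|x|},\quad u(0)=1 .
\]
For a band projection it equals the Chern number, up to a sign
convention \cite{ASS, BES}. The state is a \emph{Chern insulator} if
$\Ind(P)\ne0$.

For fermions all the spaces in \eqref{iso} are Fock spaces and tensor
products are graded \cite{DWWZ}. A bond with $m$ modes has dimension
$2^m$. A \emph{Slater tensor} adjoins some fresh modes, each filled or
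empty, and then applies the second quantization of a unitary matrix.

\begin{definition}\label{def-rep}
An isoTNS on $\ints^2$ is a family of isometries \eqref{iso}, with all
edges directed to the right or upward. Feed any state into the bonds
entering $[-n,n]^2$, apply the tensors in this square, and discard the
bonds that leave it. The network \emph{represents} a state $\omega$ if,
on every finite set of sites, the result converges to $\omega$ as
$n\to\infty$, uniformly in the state fed in.
\end{definition}

\begin{theorem}\label{chiralthm}
Let $P$ be a band projection. There are constants $C,c>0$, depending
only on $P$, such that for every $0<\eps<1/2$ there is a projection
$\tilde P$ on $\hh$ with the following properties.
\begin{enumerate}
\item $\omega_{\tilde P}$ is represented by an isoTNS on $\ints^2$ with
Slater tensors and at most $C\log(1/\eps)$ modes on each bond.
\item $\|\tilde P-P\|\le\eps$ and
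$\|\tilde P(x,y)\|\le Ce^{-c|x-y|^{1/3}}$.
\item $\Ind(\tilde P)=\Ind(P)$. The gap at zero does not close on the
segment joining the Hamiltonians $1-2P$ and $1-2\tilde P$.
\item The restriction of $\omega_{\tilde P}$ to any $L\times L$ square
is exactly the reduced state of a finite isoTNS on a square of side at
most $C(L+\log(1/\eps))$. Its center is at a corner, and it obeys the
same bound on the number of modes.
\end{enumerate}
\end{theorem}

Taking $\eps=1/4$ gives a gapped chiral state, of any prescribed Hall
conductance, that is an exact isoTNS of bounded bond dimension on the
whole plane. By (4), any part of it is prepared by a sequential circuit
of linear depth whose gates have bounded size. Letting $\eps\to0$
approximates the given insulator, uniformly in the volume, with bond
dimension polynomial in $1/\eps$. There is no conflict with Theorem
\ref{nogo}, since our tensors are not periodic and our circuits do not
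live on short cylinders.

The same wiring method gives an exact conversion theorem. Call a pure
state \emph{free} if it is a fermionic Gaussian state (pairing is
allowed) or a stabilizer state.

\begin{theorem}\label{upperthm}
Let $\psi$ be a free state on an $L\times L$ square, where $L$ is a
power of two, with at most $b$ modes or qubits per site. Suppose its
Schmidt rank across every $\ell\times\ell$ subsquare is at most
$2^{b\ell}$. Then $\psi$ is exactly an isoTNS on a square of side $21L$,
with trivial physical spaces at the added sites, whose bond dimension is
at most $(2L)^{Cb}$. Here $C$ is an absolute constant.
\end{theorem}

The hypothesis holds, with $b$ independent of $L$, for every free PEPS
of bounded bond and physical dimension. The added sites cannot be
dispensed with. Without them, chains along the antidiagonals force an
exponentially large bond at the corner \cite{Wu}. Our last theorem shows
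that no amount of added room brings the bond dimension back to a
constant.

\begin{theorem}\label{lowerthm}
For every $L$ there is a stabilizer PEPS $\psi_L$ of bond dimension $4$
on the $L\times L$ square with the following property. Take an isoTNS on
any rectangle containing the square, with any center and arbitrary
tensors. If its reduced state on the square is within trace distance
$1/10$ of $\psi_L$, then its bond dimension is at least $(L/12)^{1/13}$.
\end{theorem}

Thus for stabilizer PEPS the worst case price of \eqref{iso} is
polynomial in $L$, no more and no less. Bounded bond dimension is
obtained for local stabilizer states in \cite{Stab}; the state $\psi_L$
has long range order. For general PEPS, Malz and Trivedi \cite{MT} give
complexity theoretic evidence of a separation from isoTNS. Theorem
\ref{lowerthm} is unconditional.

Several of our ingredients are known. That a Chern insulator reproduces
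itself under coarse graining by a quasi-local unitary goes back to
Swingle and McGreevy \cite{SM}; see also \cite{CZG, CXWP}. The splitting
of such a unitary into blocks follows Haah, Hastings, Kothari and Low
\cite{HHKL}. The triangular arrays of gates are those of Reck et al.\
\cite{RZBB}. Barthel, Kliesch and Eisert \cite{BKE} embedded MERA in
PEPS by giving different scales different lattice lines. Wu et al.\
\cite{Wu} embedded one dimensional MERA in isoTNS, and argued
heuristically that antidiagonal chains pay for each scale separately.
What we add is a layout in which the gates grow with the scale and every
wire follows the arrows, while the bonds stay bounded. The lower bound
adds up information over scales, in the manner of P\u{a}tra\c{s}cu and
Demaine \cite{PD}.

Theorem \ref{chiralthm} concerns charge conserving free fermions. We do
not prove it for superconductors or fractional phases, and the decay in
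(2) is only stretched exponential.

\section{Crossbars}

All of our networks are obtained by drawing circuits in the lattice. A
\emph{wire} carries one mode or one qubit. A \emph{fresh} wire starts in
the state $|0\rangle$ or $|1\rangle$.

\begin{definition}
A \emph{layout} of a circuit places each gate at a site, finitely many
per site, and routes each wire along a lattice path that moves only to
the right or upward. Fresh wires may start at any site. An output wire
ends at the site where it is to be a physical mode or qubit. The
\emph{load} is the largest number of wires on an edge.
\end{definition}

A wire never returns to a site that it has left. We may therefore
compose all the gates at a site, together with the identity on the wires
passing through, into a single isometry \eqref{iso}. So a layout of load
$m$ is an isoTNS of bond dimension at most $2^m$. If the gates are
second quantized unitary matrices, its tensors are Slater tensors.

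Given integers $x_1\le\dots\le x_n$ and $y_1\le\dots\le y_n$, a
\emph{crossbar} is a layout of the following shape. Wire $j$ arrives
from the left along the row $y_j$, turns at $(x_j,y_j)$, and leaves
upward along the column $x_j$. For $j<i$, a two-wire gate acts where the
rising wire $j$ meets the horizontal wire $i$, at $(x_j,y_i)$. One-wire
gates may be put anywhere. The \emph{multiplicity} of the crossbar is
the largest number of times that a row or column is listed.

\begin{prop}\label{prop-cross}
For any choice of rows and columns, one crossbar realizes any matrix in
$U(n)$ acting on $n$ modes, or any matrix in $SO(2n)$ acting on their
Majorana operators. Ten crossbars in succession realize any Clifford
unitary on $n$ qubits.
\end{prop}

\begin{proof}
Consider a unitary matrix. Its first output is a linear form $\lambda$
in the inputs. Suppose that when the first wire rises to meet wire $i$,
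the form $\lambda$ involves only the rising wire and the wires
$i,\dots,n$. A gate in $U(2)$ makes it independent of wire $i$. After
the last meeting $\lambda$ is a unimodular multiple of the rising wire,
and we remove the phase. By orthogonality, what remains to be done is a
unitary on the other $n-1$ wires. Now use induction.

For $SO(2n)$ the first output is an orthonormal pair of real forms.
Their components on two wires span at most a plane in $\mathbb{R}^4$,
and a gate in $SO(4)$ moves that plane onto the rising wire. The last
gate can also put the pair in standard position, because $SO(4)$ is
transitive on orthonormal pairs. The rest is the same.

For an invertible matrix over $\F_2$, the same sweep makes the $j$-th
rising wire carry the $j$-th output modulo the earlier outputs. This
leaves a lower unitriangular matrix $A$. A second crossbar, which adds
wire $j$ to wire $i$ whenever $(A^{-1})_{ij}=1$, realizes $A$. Finally,
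every Clifford unitary consists of five such linear maps and some
one-qubit gates \cite[Theorem 8]{AG}.
\end{proof}

We always connect crossbars in the same way. Suppose $G$ and $G'$ lie in
squares, and the square of $G'$ is entirely above and to the right of
that of $G$. To join an output of $G$ to an input of $G'$, continue up
the output's column until it reaches the input's row, and turn right.
Every wire then stays on the lines of the crossbars at its two ends. On
any one edge, a crossbar accounts for at most as many wires as its
multiplicity.

\section{Band projections under blocking}

Fix a band projection $P$. From now until the end of Section
\ref{sec-chiral}, constants depend only on $P$. Let
\[
\mcb:\ell^2(\ints^2;\C^N)\to\ell^2(\ints^2;\C^{4N})
\]
be the unitary that merges each square $2x+\{0,1\}^2$ into the single
site $x$. A \emph{$D$-layer} is a $2D\ints^2$-periodic unitary that is
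block diagonal for a partition of $\ints^2$ into $2D\times 2D$ squares.
Its blocks are its \emph{gates}.

\begin{prop}\label{prop-block}
There are a diagonal projection $P_0$ on $\C^{3N}$ and constants $T,C,c$
with the following property. For every integer $D\ge1$ there is a
product $U_D$ of $T$ $D$-layers on $\ell^2(\ints^2;\C^{4N})$ such that
\begin{equation}\label{fixed}
\|\mcb^*U_D(P\oplus P_0)U_D^*\mcb-P\|\le Ce^{-cD}.
\end{equation}
\end{prop}

\begin{proof}
Translation invariant operators with exponentially decaying kernels
correspond to real analytic matrix functions on $\T^2$. Let $r$ be the
rank of the symbol of $P$, and let $P_0$ have rank $3r$. Put
$P'=\mcb P\mcb^*$ and $P''=P\oplus P_0$.

The range bundle of $P'$ is the direct image of the range bundle of $P$
under the fourfold covering $p\mapsto2p$ of $\T^2$. It has rank $4r$.
Its Chern number is that of $P$, since its curvature is locally the
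direct sum of the curvatures on the four sheets. Complex vector bundles
on $\T^2$ are classified by rank and Chern number. So $P'$ and $P''$
have isomorphic range bundles and isomorphic kernel bundles, and there
is a continuous $U:\T^2\to U(4N)$ with
\begin{equation}\label{exact}
P'=UP''U^*.
\end{equation}
Multiplying the last column of $U$ by a character of $\T^2$ preserves
\eqref{exact}, so we may assume that both winding numbers of $\det U$
vanish. As $SU(4N)$ is $2$-connected, $U$ is then homotopic to the
identity.

To make $U$ analytic, approximate it by a trigonometric polynomial $A$,
and take the unitary factor in the polar decomposition of
$P'AP''+(1-P')A(1-P'')$. This factor satisfies \eqref{exact} and is
close to the old $U$. Next subdivide a homotopy from $U$ to $1$ into
small steps, and replace the intermediate maps by nearby analytic
unitaries. Taking logarithms of successive quotients gives
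\[
U=e^{iH_1}\cdots e^{iH_J}
\]
with real analytic self-adjoint $H_j$. Lemma \ref{lem-layers} below,
applied to each factor, gives $U_D$ with $T=4J$ and
$\|U_D-U\|\le Ce^{-cD}$. Now \eqref{fixed} follows from \eqref{exact}.
\end{proof}

It remains to prove the lemma, which is a one-particle version of the
decomposition in \cite{HHKL}.

\begin{lemma}\label{lem-layers}
Let $H$ be self-adjoint and translation invariant, with exponentially
decaying kernel. Then $e^{iH}$ is within $Ce^{-cD}$ in norm of a product
of four $D$-layers, where $C$ and $c$ depend only on $H$.
\end{lemma}

\begin{proof}
For $a\ge0$ put
\[
\|A\|_a=\sum_{v\in\ints^2}e^{a|v|}\sup_x\|A(x+v,x)\|.
\]
This norm is submultiplicative and dominates the operator norm. Fix
$a>0$ with $\|H\|_a<\infty$.

Let $W$ solve $W'=iG(t)W$, $W(0)=1$, on $[0,1]$, where $G(t)$ is
self-adjoint and $\|G(t)\|_a\le M$. Call the vertical lines
$x_1\in2D\ints-\frac12$ \emph{cuts}, and the lines halfway between them
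\emph{midlines}. Let $G_1$ be $G$ with all entries across a cut deleted,
and let $W_1$ be its evolution. Then $W=W_1W_2$, where $W_2$ has the
generator
\[
G_2=W_1^*(G-G_1)W_1,\qquad \|G_2\|_a\le Me^{2M}.
\]
An entry of $G_2$ is a sum over chains of three steps, and the middle
step crosses a cut. If the entry also crosses a midline, each chain has
total length at least $D$. Deleting all entries of $G_2$ across midlines
therefore changes $G_2$, and hence $W_2$, by at most $Me^{2M}e^{-aD}$ in
operator norm.

We have approximated $W$ by a product of two evolutions, each block
diagonal over vertical strips of width $2D$. Their generators are
bounded in $\|\cdot\|_a$ independently of $D$. Apply the same argument
to each of them with horizontal lines. Every operation preserves the
vertical strips and $2D\ints^2$-periodicity, so for $G=H$ we end with
four $D$-layers.
\end{proof}

\section{Proof of Theorem \ref{chiralthm}}\label{sec-chiral}

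Let $D$ be a power of two, to be chosen later, and put
\[
D_k=2^{\lfloor k/2\rfloor}D,\qquad \ell_k=2^{k+2}D_k,\qquad
n_k=16ND_k^2\qquad(k\ge0).
\]
Note that $\ell_{k+1}/\ell_k$ is $2$ or $4$. No constant below depends
on $D$.

\subsection*{The circuit}
Let $\hh_k$ be a copy of $\hh$ whose site $x$ is thought of as the cell
$2^kx+[0,2^k)^2$. The physical modes are those of $\hh_0$. \emph{Stage
$k$} of the circuit is the unitary
\[
R_k=\mcb^*U_{D_k}:\hh_{k+1}\oplus\ell^2(\ints^2;\C^{3N})\to\hh_k .
\]
The second summand consists of fresh modes, filled or empty according to
$P_0$. Stage $k+1$ acts before stage $k$. Each stage has $T$ layers. A
gate of stage $k$ acts on $n_k$ modes, and the cells of these modes fill
a square of side $\ell_k$, which we call the \emph{footprint} of the
gate.

\subsection*{The layout}
Number the layers $i=1,2,\dots$ backward from the physical modes. Let
$s_i$ be the side of the footprints in layer $i$, and set
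\[
\tau_i=2(s_1+\dots+s_i)\le4Ts_i .
\]
By Proposition \ref{prop-cross} each gate is a crossbar. We draw a gate
of layer $i$ inside its footprint translated by $-(\tau_i,\tau_i)$.

Suppose a gate of layer $i$ feeds a gate of layer $i-1$, and let $z$ and
$z'$ be the lower left corners of their footprints. The footprints
intersect, so $z'>z-s_{i-1}$ in each coordinate. Since
$\tau_i-\tau_{i-1}=2s_i\ge s_i+s_{i-1}$, we get
\[
z'-\tau_{i-1}>(z-\tau_i)+s_i
\]
in each coordinate. The second crossbar thus lies above and to the right
of the first, and the two can be connected. Likewise each output of
layer $1$ goes up to the row of its physical site and then right to that
site. One gate sends $N\ell_0=4ND$ such wires along any row.

The crossbars of stage $k$ may use only rows and columns with coordinate
\begin{equation}\label{lines}
\equiv 2^j\pmod{2^{j+1}},\qquad j=\lfloor k/2\rfloor .
\end{equation}
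Each line is available to at most two stages. A square of side $\ell_k$
contains $\ell_k/2^{j+1}$ such lines in each direction. Spreading the
wires evenly gives multiplicity
\[
\frac{2^{j+1}n_k}{\ell_k}=8ND\,2^{2j-k}\le 8ND .
\]
The wires at a gate of stage $k$ stay within $C\ell_k$ of its footprint,
and the footprints in a layer tile the plane. So a given edge is reached
by boundedly many gates from each layer. Only the layers of two stages,
and the final wires from layer $1$, can use that edge. Hence \emph{the
load is at most $CD$}. For the same reason each site holds finitely many
gates.

We make these choices periodically, so that stages $0,\dots,k$ and their
layout are invariant under $\ell_k\ints^2$.

\subsection*{The state}
Let $V_k:\hh_k\to\hh_0$ be the isometry given by the stages below $k$.
Let $F_k$ and $E_k$ be the projections in $\hh_0$ onto the images of the
filled and the empty fresh modes of stage $k$. Then
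\begin{equation}\label{resolution}
1=\sum_{j<k}(F_j+E_j)+V_kV_k^* .
\end{equation}

We would like the last term to tend to zero, and we arrange this with a
shift. Choose random vectors $w_k\in\ints^2$ such that $w_k$ is uniform
modulo $\ell_k$ and $w_{k+1}\equiv w_k$ modulo $\ell_k$. Translate stage
$k$, with its cells and its layout, by $w_k$. By periodicity, stages
$0,\dots,k$ are then the original ones translated by $w_k$. So they
still fit together, and the bound on the load is unchanged. The estimate
\eqref{fixed} is unaffected, as $P$ commutes with translations.

The isometry $V_k$ is periodic, and $\hh_k$ has $N4^{-k}$ modes per unit
area. The expected value of $\tr(V_kV_k^*)(x,x)$ is therefore $N4^{-k}$
for each $x$. The projections $V_kV_k^*$ decrease, so almost surely they
tend strongly to zero. Fix shifts for which they do, and define
\[
\tilde P=\sum_{j\ge0}F_j .
\]
By \eqref{resolution}, $1-\tilde P=\sum_jE_j$.

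To prove (1), let $\xi\in\hh_0$ have finite support, and fix $k$. For
large $n$, the square $[-n,n]^2$ contains all the gates of the stages
below $k$ that affect $\xi$. Pull the annihilation operator $a(\xi)$
back through the tensors of this square. The result is
$a(\xi')+a(\xi'')$, where $\xi'$ is the component on the fresh modes of
those stages and
\[
\|a(\xi'')\|=\|\xi''\|=\|V_k^*\xi\|.
\]
The vector $\xi'$ corresponds to $(1-V_kV_k^*)\xi$, and the fresh modes
are filled according to $\tilde P$, whatever enters the square. Consider
a monomial in creation and annihilation operators of finitely many such
vectors $\xi$. Its expectation differs from its value in
$\omega_{\tilde P}$ by $O(\max\|V_k^*\xi\|)$, uniformly in the entering
state. Letting $k\to\infty$ shows that the network represents
$\omega_{\tilde P}$.

\subsection*{The estimates}
Put
\[
P^{(k)}=\sum_{j<k}F_j+V_kPV_k^* .
\]
Then $P^{(0)}=P$, and $P^{(k)}\to\tilde P$ strongly. Also
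\[
P^{(k+1)}-P^{(k)}=V_k\bigl(R_k(P\oplus P_0)R_k^*-P\bigr)V_k^* ,
\]
which has norm at most $Ce^{-cD_k}$ by \eqref{fixed}. Summing,
\begin{equation}\label{tail}
\|\tilde P-P^{(k)}\|\le Ce^{-cD_k}.
\end{equation}
With $k=0$ this gives $\|\tilde P-P\|\le\eps$ for some
$D\le C\log(1/\eps)$. Fix this $D$; the proof of (1) is now complete.

The stages below $k$ move supports by at most $C\ell_k$. So there is a
constant $C_1$ such that $|x-y|\ge C_1\ell_k$ has two consequences.
First, $F_j(x,y)=0$ for $j<k$. Second, $V_k^*$ sends vectors at $x$ and
at $y$ to vectors whose supports are at least $D_k$ cells apart. By the
exponential decay of $P$ and \eqref{tail},
\[
\|\tilde P(x,y)\|\le Ce^{-cD_k}\qquad\text{if }|x-y|\ge C_1\ell_k .
\]
Take the largest such $k$. Since $2^k\le2D_k^2$, we have
$|x-y|<C_1\ell_{k+1}\le CD_k^3$, which gives the decay in (2). If there
is no such $k$, then $|x-y|\le CD$, and the decay follows from that of
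$P$ and \eqref{tail} with $k=0$. Statement (3) follows from (2) and
Lemma \ref{lem-index}.

\subsection*{Finite squares}
Let $A$ be an $L\times L$ square. Enlarging it if necessary, assume
$L\ge\ell_0$, and choose $k$ with $\ell_k\le L<\ell_{k+1}$. Call a gate
or a wire \emph{relevant} if it is an ancestor of a physical wire in
$A$. The relevant gates of the stages below $k$ lie within $CL$ of $A$.
There are at most $C(L/2^k)^2\le Cn_k$ relevant modes of $\hh_k$. These
modes are independent of the fresh modes of the stages below $k$, and
they are in the quasi-free state given by a compression of
$V_k^*\tilde PV_k$. By Lemma \ref{lem-purify}, this state is a marginal
of a Slater determinant on twice as many modes.

Delete all stages from $k$ on. Prepare the Slater determinant by one
crossbar of side $\ell_k$ on the lines of stage $k$. Its multiplicity is
at most $CD$. Place it within $CL$ of $A$, below and to the left of $A$
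and of all the relevant gates. Connect its relevant outputs, and let the
others end as physical legs where they leave the crossbar. The relevant
outputs feed boundedly many gates (or, if $k=0$, at most $CD$ physical
modes per row), so the load is still at most $CD$. Start the irrelevant
wires of $\hh_k$ as fresh wires.

Finally, restrict the layout to a square of side $CL$ that contains $A$
and everything relevant in its interior. Wires that enter this square
become fresh wires, and wires that leave it become physical legs on its
boundary. The state on $A$ has not changed, so (4) holds. This proves
Theorem \ref{chiralthm}.

\section{Proof of Theorem \ref{upperthm}}

Subdivide $[0,L)^2$ into dyadic squares. For such a square $A$ of side
$\ell$, let $2^{r_A}$ be the Schmidt rank across $A$, so that
$r_A\le b\ell$.

We compress the state from the single sites upward. Suppose the four
children of $A$ have been compressed, so that $A$ holds at most $2b\ell$
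wires. (If $\ell=1$, it holds at most $b$.) The state of the remaining
wires is free, and its Schmidt rank across $A$ is still $2^{r_A}$. By
Lemma \ref{lem-schmidt}, a free unitary on the wires of $A$ puts all but
$r_A$ of them in the state $|0\rangle$ or $|1\rangle$, and we remove
those. For the whole square $r_A=0$, so nothing is left.

Running this backward prepares $\psi$, up to a phase, by a tree of
gates. The gate of $A$ acts on $r_A$ wires from its parent and on some
fresh wires. It feeds the gates of the four children, or the physical
site if $\ell=1$. By Proposition \ref{prop-cross} it consists of at most
ten crossbars.

Let $z_A$ be the lower left corner of $A$. Draw these crossbars in
successive squares of side $\ell$ along the diagonal of
\[
z_A-(20\ell,20\ell)+[0,10\ell)^2 .
\]
Using all rows and columns, each has multiplicity at most $2b$. The
region assigned to a child $A'$ begins at $z_{A'}-(10\ell,10\ell)$, and
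$z_{A'}\ge z_A$ in each coordinate. So it lies above and to the right of
the region of $A$, and the crossbars can be connected. The wires at the
gate of $A$ stay within $C\ell$ of $A$. Each of the $\log_2(2L)$ scales
therefore adds at most $Cb$ to the load. The whole layout lies in
$[-20L,L)^2$, and the theorem follows.

\section{Proof of Theorem \ref{lowerthm}}

Put two qubits on each site. The first qubits along each antidiagonal
$x+y=t$ are in the state
\[
(|0\cdots0\rangle+|1\cdots1\rangle)/\sqrt2 ,
\]
and so are the second qubits along each diagonal $x-y=t$. This defines
the stabilizer state $\psi_L$. The common bit of the antidiagonal $t$
can be passed along the staircase of edges between the antidiagonals $t$
and $t+1$. These staircases have no edge in common, and the diagonals
are treated in the same way. So $\psi_L$ is a PEPS of bond dimension
$4$.

Consider an isoTNS of bond dimension $\chi$ as in the theorem. We may
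assume $L\ge12$. One of the four closed quadrants at the center contains
a subsquare of side $M\ge L/2$. Reflections preserve $\psi_L$, up to
exchanging the two qubits. So we may choose coordinates in which this
subsquare is $[0,M)^2$ and its edges point to the right and upward. Let
$n=2^K$ be the largest power of two with $3n\le M$. Then $n>L/12$.

For $1\le x\le n$, let $X_x$ be the pair of bonds entering the site
$(x,2n-x)$. Apply all tensors except those at the sites that can be
reached from these $n$ sites by following the arrows, the $n$ sites
included. The bonds $X_1,\dots,X_n$ have now been produced, and so have
the physical qubits at $(0,2n+s)$ for $0\le s<n$. Measure the first
qubit at $(0,2n+s)$ in the standard basis, and call the outcome $Y_s$.
We obtain a joint state of the quantum systems $X_x$ and the classical
bits $Y_s$. Write
\[
Y^k=(Y_s)_{s<2^k},\qquad X_J=(X_x)_{x\in J}.
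\]

Let $J=\{x_1,\dots,x_2\}$. The tensors in the triangle
\[
\{(x,y): x\le x_2,\ y\le 2n-x_1,\ x+y\ge2n\}
\]
receive no input other than $X_J$. For each $s<|J|$, this triangle
contains a site of the antidiagonal $2n+s$. Measuring the first qubit
there gives an estimate $\hat Y_s$ of $Y_s$. All these estimates come
from a single measurement of $X_J$.

In $\psi_L$ the estimates are exact, and the $Y_s$ are independent fair
bits. In our state, therefore, $\hat Y_s\ne Y_s$ with probability at
most $1/10$. Moreover, any guess of $Y_s$ from $Y_0,\dots,Y_{s-1}$ fails
with probability at least $2/5$. By Lemma \ref{lem-entropy},
\[
H(Y_s\mid\hat Y_s)\le0.47,\qquad H(Y_s\mid Y_0,\dots,Y_{s-1})\ge0.8 ,
\]
where entropies are in bits. If $|J|=2^{k+1}$, the data processing
inequality and the chain rule now give
\begin{equation}\label{info}
H(X_J\mid Y^k)-H(X_J\mid Y^{k+1})=I(X_J;Y^{k+1}\mid Y^k)
\ge0.33\cdot2^k .
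\end{equation}

For $0\le k\le K$, define
\[
h_k=\sum_{|J|=2^k}H(X_J\mid Y^k),
\]
where the sum is over the dyadic subintervals of $\{1,\dots,n\}$. We
condition only on classical variables, so these entropies are
nonnegative and subadditive in $J$. By subadditivity and \eqref{info},
\[
h_k\ \ge\sum_{|J|=2^{k+1}}H(X_J\mid Y^k)\ \ge\ h_{k+1}+0.165\,n .
\]
Since $h_0\le2n\log_2\chi$ and $h_K\ge0$, we get
\[
\log_2\chi\ge0.0825\,K\ge K/13 .
\]
Thus $\chi\ge n^{1/13}\ge(L/12)^{1/13}$, as claimed.

\section{Free State Appendix}

Here we collect the standard facts that were quoted in the proofs.

\begin{lemma}\label{lem-index}
Let $P$ and $\tilde P$ be projections on $\hh$ whose kernels are
$O(e^{-c|x-y|^{1/3}})$, and suppose $\|\tilde P-P\|<1/2$. Then the
segment from $1-2P$ to $1-2\tilde P$ consists of invertible operators,
and $\Ind(\tilde P)=\Ind(P)$.
\end{lemma}

\begin{proof}
Every operator on the segment is at distance less than one from the
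unitary $1-2P$, so it is invertible. It is also a norm limit of bounded
operators of finite range. These commute with $u$ modulo compact
operators, because $u(x+v)-u(x)\to0$ as $x\to\infty$ for each $v$. The
negative spectral projections $P_t$ along the segment therefore form a
norm continuous path from $P$ to $\tilde P$ with $[P_t,u]$ compact. So
$P_tuP_t+1-P_t$ is a continuous path of Fredholm operators.
\end{proof}

\begin{lemma}\label{lem-purify}
A charge conserving quasi-free state on $n$ modes is a marginal of a
Slater determinant on $2n$ modes.
\end{lemma}

\begin{proof}
If $0\le A\le1$ is its two-point matrix, fill the range of the
projection
\[
\begin{pmatrix}A&\sqrt{A(1-A)}\\ \sqrt{A(1-A)}&1-A\end{pmatrix}.
\qedhere
\]
\end{proof}

\begin{lemma}\label{lem-schmidt}
The Schmidt rank of a free state across a set $A$ of modes or qubits is
a power of two, say $2^r$. Some Gaussian or Clifford unitary on $A$ puts
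all but $r$ of these modes or qubits in the state $|0\rangle$ or
$|1\rangle$, and leaves the rest of the system in a free state.
\end{lemma}

See \cite{BR} for Gaussian states and \cite{FCYBC} for stabilizer
states. In the Gaussian case the unitary can be taken in $SO(2n)$. If no
mode is decoupled we use the identity, and otherwise we can fix the
determinant by exchanging $|0\rangle$ and $|1\rangle$ on a decoupled
mode.

\begin{lemma}\label{lem-entropy}
Let $Y$ be a bit and $Z$ a discrete random variable. Let $p$ be the
least probability of error in guessing $Y$ from $Z$. Then
\[
2p\le H(Y\mid Z)\le h(p),
\]
where $h$ is the binary entropy function.
\end{lemma}

\begin{proof}
Average the inequality $h(q)\ge2\min(q,1-q)$ over the values of $Z$ for
the first bound. The second is Fano's inequality. We used it with
$h(1/10)<0.47$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} S. Aaronson and D. Gottesman, \emph{Improved simulation of
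stabilizer circuits}, Phys. Rev. A \textbf{70} (2004), 052328.

\bibitem{ASS} J. E. Avron, R. Seiler and B. Simon, \emph{Charge
deficiency, charge transport and comparison of dimensions}, Comm. Math.
Phys. \textbf{159} (1994), 399--422.

\bibitem{BKE} T. Barthel, M. Kliesch and J. Eisert, \emph{Real-space
renormalization yields finite correlations}, Phys. Rev. Lett.
\textbf{105} (2010), 010502.

\bibitem{BES} J. Bellissard, A. van Elst and H. Schulz-Baldes, \emph{The
noncommutative geometry of the quantum Hall effect}, J. Math. Phys.
\textbf{35} (1994), 5373--5451.

\bibitem{BR} A. Botero and B. Reznik, \emph{BCS-like modewise
entanglement in fermion Gaussian states}, Phys. Lett. A \textbf{331}
(2004), 39--44.

\bibitem{CXWP} H. N. Chan, W. Xie, S. L. Wong and H. C. Po, \emph{Chern
insulators as fixed points of entanglement renormalization},
arXiv:2611.37788.

\bibitem{CHS} X. Chen, M. Hermele and D. T. Stephen, \emph{Sequential
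adiabatic generation of chiral topological states}, arXiv:2402.03433.

\bibitem{CZG} S.-K. Chu, G. Zhu and A. V. Gorshkov, \emph{Entanglement
renormalization circuits for chiral topological order},
arXiv:2304.13748.

\bibitem{CT} I. Cirac and R. Trivedi, \emph{Efficient representations by
PEPS: critical free-fermion and chiral topological states},
arXiv:2611.17936.

\bibitem{DWWZ} Z. Dai, Y. Wu, T. Wang and M. P. Zaletel, \emph{Fermionic
isometric tensor network states in two dimensions}, Phys. Rev. Lett.
\textbf{134} (2025), 026502.

\bibitem{DR} J. Dubail and N. Read, \emph{Tensor network trial states
for chiral topological phases in two dimensions and a no-go theorem in
any dimension}, Phys. Rev. B \textbf{92} (2015), 205307.

\bibitem{FWBD} R. Fan, Y. Wu, Y. Bao and Z. Dai, \emph{No-go theorems
for sequential preparation of two-dimensional chiral states via
channel-state correspondence}, arXiv:2511.19612.

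\bibitem{FCYBC} D. Fattal, T. S. Cubitt, Y. Yamamoto, S. Bravyi and
I. L. Chuang, \emph{Entanglement in the stabilizer formalism},
arXiv:quant-ph/0406168.

\bibitem{HHKL} J. Haah, M. B. Hastings, R. Kothari and G. H. Low,
\emph{Quantum algorithm for simulating real time evolution of lattice
Hamiltonians}, arXiv:1801.03922.

\bibitem{Stab} \emph{Isometric tensor networks for local two-dimensional
stabilizer states}, preprint, arXiv:2612.43703.

\bibitem{MT} D. Malz and R. Trivedi, \emph{Computational complexity of
isometric tensor network states}, arXiv:2402.07975.

\bibitem{PD} M. P\u{a}tra\c{s}cu and E. D. Demaine, \emph{Logarithmic
lower bounds in the cell-probe model}, SIAM J. Comput. \textbf{35}
(2006), 932--963.

\bibitem{RZBB} M. Reck, A. Zeilinger, H. J. Bernstein and P. Bertani,
\emph{Experimental realization of any discrete unitary operator}, Phys.
Rev. Lett. \textbf{73} (1994), 58--61.

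\bibitem{Soe} T. Soejima, K. Siva, N. Bultinck, S. Chatterjee,
F. Pollmann and M. P. Zaletel, \emph{Isometric tensor network
representation of string-net liquids}, Phys. Rev. B \textbf{101} (2020),
085117.

\bibitem{SM} B. Swingle and J. McGreevy, \emph{Renormalization group
constructions of topological quantum liquids and beyond}, Phys. Rev. B
\textbf{93} (2016), 045127.

\bibitem{WTSC} T. B. Wahl, H.-H. Tu, N. Schuch and J. I. Cirac,
\emph{Projected entangled-pair states can describe chiral topological
states}, Phys. Rev. Lett. \textbf{111} (2013), 236805.

\bibitem{Wu} Y. Wu, Z. Dai, S. Anand, S.-H. Lin, Q. Yang, L. Wang,
F. Pollmann and M. P. Zaletel, \emph{Alternating and Gaussian fermionic
isometric tensor network states}, arXiv:2502.10695.

\bibitem{ZP} M. P. Zaletel and F. Pollmann, \emph{Isometric tensor
network states in two dimensions}, Phys. Rev. Lett. \textbf{124} (2020),
037201.

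\end{thebibliography}

\end{document}
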